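\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mod}{\operatorname{Mod}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Sections of Lefschetz fibrations which cannot be smoothed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Lefschetz fibration over the $2$-sphere may have continuous sections and yet no smooth one. In every sufficiently large genus we construct such fibrations with simply connected total space and irreducible fibres. They contain a smoothly embedded sphere meeting each fibre exactly once, and the equation governing their smooth sections is solvable in every finite quotient of the mapping class group. The obstruction comes from Thurston's action on the line of the mapping class group of an auxiliary surface with boundary.
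\end{abstract}

\keywords{Lefschetz fibration, section, mapping class group, orderable group}
\maketitle

A Lefschetz fibration $f\colon X\to S^2$ is encoded by a product of right-handed Dehn twists which equals the identity in the mapping class group of a closed surface. It has a smooth section exactly when this relation lifts to the surface with a marked point. For a long time it was unknown whether such a lift always exists (see \cite{Sm}); Baykur and Hamada \cite{BH} have recently shown that it need not. Here we settle the next question, the smoothing problem for sections: if $f$ has a continuous section, must it have a smooth one? The two notions differ because a continuous section may pass through the nodes of the singular fibres. We prove that the answer is no. It remains no if $X$ is simply connected, all fibres are irreducible, and the relation lifts in every finite quotient.

Our obstruction comes from the theory of orderable groups. Short and Wiest \cite{SW}, following Thurston, let the mapping class group $G$ of a surface with boundary act on a line in the boundary of the universal cover. They show that all right-handed twists move the points of this line weakly in one direction. Hence no product of such twists is a negative power of the boundary twist, a fact which no finite quotient of $G$ can detect. We do not apply this to the fibre of $f$. Instead we construct $f$ together with a homomorphism to $G$ from the fundamental group of the complement of finitely many fibres, in such a way that a smooth section would yield a forbidden product. Most of the work lies in showing that such fibrations exist.

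Section 1 translates the section problem into group theory and reviews earlier work. Section 2 recalls Thurston's action, and section 3 states our results. Sections 4 to 6 deal with surfaces whose loops are labelled by elements of a group. In section 4 we collect elementary facts about them, in section 5 we show how to replace left-handed twists by right-handed ones, and in section 6 we prove a factorisation theorem using open books. The fibrations are assembled in section 7.

\section{Sections of Lefschetz fibrations}

Surfaces are compact, connected and oriented. We write $\Mod(S)$ for the mapping class group fixing the boundary pointwise, and $T_a$ for the right-handed twist about a curve $a$. Let $F$ be closed of genus at least two, let $p\in F$, and put $\pi=\pi_1(F,p)$. The group $\Mod(F,p)$ acts faithfully on $\pi$. The kernel of $\Mod(F,p)\to\Mod(F)$ consists of the point-pushing maps $\iota_x$, where $\iota_x$ acts as $y\mapsto xyx^{-1}$; we identify it with $\pi$. Standard facts about these groups are taken from \cite{FM}.

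\begin{definition}
A \emph{Lefschetz fibration} is a smooth map $f\colon X\to S^2$ from a closed oriented $4$-manifold, with connected fibres each containing at most one critical point, which near each critical point has the form $(\zeta,\eta)\mapsto\zeta\eta$ in orientation-preserving complex charts. A \emph{section} is a map $s\colon S^2\to X$ with $f\circ s=\mathrm{id}$.
\end{definition}

A smooth section necessarily misses the critical points. A relation $T_{v_1}\cdots T_{v_n}=1$ in $\Mod(F)$ determines a Lefschetz fibration with vanishing cycles $v_i$ \cite[Chapter 8]{GS}. We shall always take the $v_i$ nonseparating, so that the fibres are irreducible, and disjoint from $p$.

Let $X_0$ be $X$ with the singular fibres and one regular fibre $f^{-1}(\infty)$ removed. Then $\pi_1(X_0)$ is the semidirect product of $\pi$ with a free group on $\delta_1,\dots,\delta_n$. Here $\delta_i$ is a meridian of the $i$th singular fibre, and it acts on $\pi$ as $T_{v_i}\in\Mod(F,p)$. All small loops in the base are traversed in the sense for which this holds. The meridian $\mu$ of $f^{-1}(\infty)$ is the unique element of $(\delta_1\cdots\delta_n)^{-1}\pi$ which commutes with $\pi$. So for $y_1,\dots,y_n\in\pi$ we have
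\begin{equation}\label{lift}
\iota_{y_1}T_{v_1}\cdots\iota_{y_n}T_{v_n}=1\ \hbox{ in }\Mod(F,p)
\quad\Longleftrightarrow\quad y_1\delta_1\cdots y_n\delta_n\,\mu=1 .
\end{equation}

A \emph{twist lift} of $T_v$ is a twist $T_{v'}\in\Mod(F,p)$ with $v'$ isotopic to $v$ in $F$. These are the $\pi$-conjugates of $T_v$. A \emph{nodal lift} is an element $T_{v'}^2T_{v''}^{-1}$, where $v'$ and $v''$ are isotopic to $v$ in $F$ and bound an annulus containing $p$. It is classical that $f$ has a smooth section if and only if the $T_{v_i}$ have twist lifts with product $1$.

\begin{lemma}\label{local}
{\rm(a)} Let $s$ be a continuous section. It takes a small loop round $\infty$ to a conjugate of $\mu$. It takes a small loop round the $i$th critical value to a conjugate of $\delta_i$ if it misses the $i$th critical point, and otherwise to an element $\gamma_1^{\,j}\gamma_2^{1-j}$, where $j\in\Z$ and $\gamma_1,\gamma_2$ are conjugates of $\delta_i$.

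{\rm(b)} If the $T_{v_i}$ have twist or nodal lifts with product $1$, then $X$ contains a smoothly embedded sphere which meets every fibre in exactly one point.
\end{lemma}

\begin{proof}
(a) Near a regular point $f$ is a projection, so the loop is a meridian of the fibre. All meridians of an irreducible fibre are conjugate. Near a critical point the loop lies in $\{\zeta\eta\neq0\}$. The fundamental group of this set is free abelian on the meridians $\gamma_1,\gamma_2$ of the two branches, and the two exponents add up to $1$ because $s$ is a section.

(b) Place $p$ in the annulus $\{\zeta\eta=\epsilon\}$ of the local model. Then $\gamma_1$ and $\gamma_2$ act on $\pi$ as the twists about the two boundary curves of this annulus. The smoothly embedded disc $\omega\mapsto(\omega^2,\bar\omega)$ is mapped homeomorphically by $f$, since $f(\omega^2,\bar\omega)=\omega|\omega|^2$, and its boundary represents $\gamma_1^2\gamma_2^{-1}$. Thus, up to $\pi$-conjugacy and exchanging the coordinates, every nodal lift is realised by such a disc. Every twist lift is realised by a disc transverse to the singular fibre.

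Write the given lifts as $\iota_{y_i}T_{v_i}$. The bundle $X_0$ has a smooth section whose loops round the critical values are the $y_i\delta_i$. By \eqref{lift} its loop round $\infty$ is $\mu$. After a homotopy through sections it agrees near each puncture with one of the discs above, or with a disc transverse to $f^{-1}(\infty)$. Adding these discs gives the sphere.
\end{proof}

\begin{remarks}
(1) Smith \cite{Sm} studied sections through the action of $\Mod(F,p)$ on the circle at infinity of the fibre. From the fact that twists shear this circle in one direction he deduced that sections of a nontrivial fibration have negative square. This restricts sections but does not exclude them. Lee and Serv\'an \cite{LS} found fibrations with infinitely many.

(2) Gompf \cite{Go} constructed fibrations without sections in the achiral setting, where left-handed twists are allowed. Hillman and Pedrotti \cite{HP} studied continuous and smooth sections by algebraic criteria of the kind in Lemma \ref{local}.

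(3) The closest earlier work is that of Baykur and Hamada \cite{BH}. They exclude smooth sections by analysing lifts with point-pushing maps and the associated handle decompositions. They also prove that positive multisections always exist.

(4) A continuous section can exist only if $\mu$ is null-homotopic in the complement of $f^{-1}(\infty)$. In our examples this complement is simply connected. We know of no earlier simply connected fibration with irreducible fibres which has a continuous section but no smooth one.
\end{remarks}

\section{Thurston's action on the line}

Let $\Sigma$ be a surface of genus $10$ with one boundary circle. In this section $G=\Mod(\Sigma)$, and $z$ is the boundary twist, which is central.

\begin{prop}[Thurston; Short and Wiest]\label{action}
The group $G$ acts on $\R$ by increasing homeomorphisms, in such a way that $z(r)=r+1$ and that for every nonseparating curve $a$ we have $T_a(r)\geqslant r$ for all $r$, with equality for some $r$.
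\end{prop}

\begin{proof}
Give $\Sigma$ a hyperbolic metric with geodesic boundary, and compactify its universal cover to a disc. Remove from the boundary of this disc one closed lift $\Pi$ of $\partial\Sigma$. By \cite[Proposition 2.2]{SW}, the lifts of homeomorphisms which fix $\Pi$ give an action of $G$ on the remaining line. By \cite[Proposition 2.4]{SW}, for a suitable orientation of the line we have $T_a(r)\geqslant r$. Equality holds at the end of any geodesic from the base point which avoids $a$.

The twist $z$ acts as a nontrivial covering translation with axis $\Pi$, so it has no fixed point on the line. By the chain relation it is a product of right-handed twists about nonseparating curves. Hence $z(r)>r$, and we can choose the coordinate so that $z(r)=r+1$.
\end{proof}

Let $\alpha_0,\alpha_1,\dots,\alpha_{20}$ be the Humphries curves, whose twists generate $G$. Thus $\alpha_1,\dots,\alpha_{20}$ is a chain, and $\alpha_0$ meets only $\alpha_4$. Put
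\[
t=T_{\alpha_1},\qquad t'=T_{\alpha_4},\qquad u=t't^{-1}.
\]

\begin{cor}\label{forbidden}
Suppose that $m\geqslant1$ and $z^{-m}=g_1\cdots g_n$, where each $g_i$ is trivial, or conjugate to $t$, or of the form $t_1^{\,j}t_2^{1-j}$ with $t_1,t_2$ conjugate to $t$. Then the last case occurs more than $m$ times.
\end{cor}

\begin{proof}
A power of a conjugate of $t$ has a fixed point and commutes with $z$, so it moves every point by less than $1$. One of $j$ and $1-j$ is positive. Hence factors of the last kind satisfy $g_i(r)>r-1$, while the others satisfy $g_i(r)\geqslant r$. Now compare with $z^{-m}(r)=r-m$.
\end{proof}

Let $Z<G$ be the image of the mapping class group of $\Sigma$ cut along $\alpha_1$. It contains $t$ and $t'$, and it centralises $t$. The complement of $\alpha_1\cup\alpha_4$ is connected, so we can choose $b\in G$ interchanging these two curves. Then $b^{-1}tb=t'$ and $bub^{-1}=u^{-1}$.

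\begin{lemma}\label{facts}
{\rm(a)} The group $G$ is finitely presented, $G$ and $Z$ are perfect, $H_2(Z;\Z)\to H_2(G;\Z)$ is onto, and $H_3(G;\Z)$ is finite.

{\rm(b)} The group $G$ is generated by $Z$ and $b$, and normally generated by $u$.

{\rm(c)} The element $z$ is a product of conjugates of $t$. The element $z^{-1}$ is a product of conjugates of $t$ and of $t'^2t^{-1}$.
\end{lemma}

\begin{proof}
(a) Mapping class groups are finitely presented, have finitely generated homology, and are perfect in genus at least three. The statement on $H_2$ follows from Harer's stability theorem \cite{Ha2}, since $Z$ contains the group of a subsurface of genus $9$. The vanishing of $H_3(G;\mathbb Q)$ is proved in \cite{Ha3}; it also follows from stability and \cite{MW}.

(b) No Humphries curve crosses both $\alpha_1$ and $\alpha_4$, so every generator lies in $Z$ or in $bZb^{-1}$. Modulo $u$, the twist $T_{\alpha_2}$ commutes with $T_{\alpha_1}$, and so equals it by the braid relation. All pairs of curves meeting once are equivalent under $G$. The quotient is therefore cyclic, and hence trivial.

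(c) The first claim is the chain relation. For the second, take a two-holed torus in $\Sigma$ with connected complement and boundary $d_1\cup d_2$. Send the generators of the braid group $B_4$ to the twists about a chain of three curves in it. The full twist goes to $T_{d_1}T_{d_2}$, and it is a product of six conjugates of $\sigma_1^2$. Thus
\[
1=(T_{e_1}^2T_{d_1}^{-1})\,(T_{e_2}^2T_{d_2}^{-1})\,T_{e_3}^2T_{e_4}^2T_{e_5}^2T_{e_6}^2
\]
for certain curves $e_i$ which do not separate the two-holed torus. For $i=1,2$ the complement of $e_i\cup d_i$ in $\Sigma$ is connected, so both brackets are conjugate to $t'^2t^{-1}$. The monoid generated by the conjugates of $t$ and $t'^2t^{-1}$ therefore contains all conjugates of $t^{-1}$, and so is all of $G$.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
There is a number $g_0$ such that for all $g\geqslant g_0$ and $m\geqslant1$ there is a Lefschetz fibration $f\colon X\to S^2$ of genus $g$ with the following properties.

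{\rm(a)} All fibres are irreducible. Both $X$ and the complement of a regular fibre are simply connected.

{\rm(b)} Some smoothly embedded sphere in $X$ meets every fibre in exactly one point. In particular, $f$ has a continuous section.

{\rm(c)} For every homomorphism $\rho$ from the mapping class group of the marked fibre to a finite group, the twists in the monodromy factorisation have twist lifts whose product lies in $\ker\rho$.

{\rm(d)} Every continuous section passes through more than $m$ critical points. In particular, $f$ has no smooth section.
\end{theorem}

The fibrations come from a general factorisation theorem, for which we need some terminology.

\begin{definition}
Let $G$ be a group and $K=K(G,1)$. A \emph{labelled surface} is a surface $R$ with a homomorphism $q\colon\pi_1(R)\to G$, which we also view as a map $R\to K$. Isomorphisms of labelled surfaces preserve the orientation and, up to homotopy, the map to $K$. A \emph{kernel curve} is a simple closed curve with trivial label, and a \emph{kernel twist} is the right-handed twist about a kernel curve. A \emph{trivial handle} is a one-holed torus on which $q$ is trivial. We call $R$ \emph{full} if $q$ is onto, $\ker q$ is normally generated by finitely many kernel curves, and $H_1(R;\Z)$ has a basis of kernel curves.
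\end{definition}

Kernel twists preserve $q$. Let $F$ be a closed labelled surface, $D\subset F$ a disc centred at $p$, and $S=F\setminus\operatorname{int}D$. We form $F_k$ by replacing disjoint discs $E_1,\dots,E_k\subset D\setminus\{p\}$ with trivial handles $H_1,\dots,H_k$, and label it through the collapsing map $F_k\to F$. Elements of $\Mod(S)$ extend by the identity to $F_k$. A fixed arc from $p$ to $\partial D$ lets us regard loops in $S$ as elements of $\pi_1(F_k,p)$.

Let $U_k$ be the set of those $\phi\in\Mod(F_k,p)$ for which both $\phi$ and $\phi^{-1}$ are products of right-handed twists about nonseparating kernel curves. This is a subgroup, and it is normal in the group $\Gamma_k$ of mapping classes preserving $\ker q$.

\begin{theorem}\label{engine}
Let $G$ be finitely presented and perfect, with $H_3(G;\Z)$ of finite order $N$. Suppose that $F$ has genus at least two, that $S$ is full, and that $q_*[F]=0$ in $H_2(G;\Z)$. Let $\phi\in\Mod(S)$ act trivially on $H_1(S;\Z)$, and let $x\in\pi_1(S)$ be such that $\iota_x\phi$ preserves $q$. Then $(\iota_x\phi)^N\in U_k$ for all sufficiently large $k$.
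\end{theorem}

Throughout sections 4 to 6, the group $G$ and the surface $F$ satisfy the hypotheses of this theorem.

\section{Surfaces labelled by a group}

We write $R\#kH$ for the connected sum of a labelled surface $R$ with $k$ trivially labelled tori. Up to isomorphism it does not matter where the sums are taken.

\begin{lemma}\label{full}
If $R$ has connected nonempty boundary and $q$ is onto, then $R\#kH$ is full for all large $k$.
\end{lemma}

\begin{proof}
Since $G$ is finitely presented, $\ker q$ is normally generated by finitely many loops. Since $G$ is perfect, $H_1(R)$ has a basis represented by loops in $\ker q$. Draw all these loops with transverse double points. At each self-crossing add a trivial handle, and lead one strand over it. The loops become kernel curves. Together with two standard curves from each handle, they give the required normal generators and basis.
\end{proof}

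To \emph{attach a tube} to $R$, we remove two discs, the \emph{feet}, and glue in an annulus. The labelling extends so that the meridian of the annulus is a kernel curve, and a loop crossing the tube once can be given any label. Part (b) of the next lemma is known \cite{Li,Zi,DT}; we include the short proof.

\begin{lemma}\label{tubes}
{\rm(a)} If $q$ is onto, then $R$ with a tube attached is isomorphic to $R\#H$.

{\rm(b)} Two closed surfaces with surjective labellings, which represent the same class in $H_2(G;\Z)$, become isomorphic after adding trivial handles.
\end{lemma}

\begin{proof}
(a) Pushing one foot round a loop $y$ multiplies the label of the tube by $q(y)$. It does not change the labels of loops which avoid the tube. So we can bring both feet into one disc and make the label trivial.

(b) The surfaces are joined by a connected $3$-manifold mapping to $K$. Decompose it into $1$-handles followed by $2$-handles. The middle level is obtained from either end by attaching tubes, and (a) applies.
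\end{proof}

Let $E_1,\dots,E_n$ be disjoint discs in the interior of a surface $R$ of genus at least two, and let $R^\circ$ be the complement of their interiors. Consider an isotopy of $R$, relative to $\partial R$, from the identity to a map fixing each $E_i$ pointwise. We call the resulting element of $\Mod(R^\circ)$ a \emph{braid}. The centres of the discs trace out $n$ loops in $R$, the \emph{tracks} of the braid.

\begin{lemma}\label{push}
Suppose that $\ker q$ is normally generated by kernel curves. A braid whose tracks all lie in $\ker q$ is a product of twists, of either sign, about curves in $R^\circ$ which are kernel curves of $R$.
\end{lemma}

\begin{proof}
Braids come from loops in the space of $n$ distinct points of $R$, each with a tangent direction. Taking tracks maps the fundamental group of this space onto $\pi_1(R)^n$. By general position, the kernel is normally generated by the motions in which one disc rotates, or circles a neighbouring disc. These give products of twists about curves which bound discs in $R$.

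The subgroup $(\ker q)^n$ is normally generated by tuples whose only nontrivial entry is a simple loop in $\ker q$. Pushing a disc along such a loop gives $T_eT_{e'}^{-1}$, up to twists about the boundary of the disc, where $e$ and $e'$ are parallel to the loop in $R$.

Every braid with tracks in $\ker q$ is therefore a product of conjugates, by braids, of these elements and their inverses. A braid does not change the homotopy class in $R$ of a curve, and the lemma follows.
\end{proof}

\section{Positive relations among kernel twists}

If a product of twists about nonseparating kernel curves equals $1$, and all of them are right-handed, then each factor lies in $U_k$. So a single such relation allows left-handed twists to be replaced by right-handed ones. This device is familiar from \cite{ABKP,Au}. Our task is to find a relation which respects the labels.

\begin{lemma}\label{seed}
For all large $k$ there is a nonseparating curve $a\subset H_k$ with $T_a\in U_k$.
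\end{lemma}

\begin{proof}
Give $F$ a complex structure, and let $L$ be a line bundle of large degree $n+1$. Choose general sections $s_0,s_1,s_2$ of $L^2$, and let $C\subset F\times\PP^1$ be the curve $s_0+s_1\lambda+s_2\lambda^2=0$. It corresponds to a general conic in the linear system $|L^2|$. This conic meets the hypersurface of non-reduced divisors, and does so transversally, at divisors with exactly one double point. Hence $C$ is smooth, and the double cover of $F\times\PP^1$ branched along $C$ is a Lefschetz fibration over $\PP^1$ with at least one singular fibre.

This fibration has a holomorphic section. Indeed, if $x_0$ is a zero of $s_1^2-4s_0s_2$, then the equation of $C$ restricts to a square on $\{x_0\}\times\PP^1$, so this line lifts to the double cover.

A regular fibre $\widehat F$ is a double cover of $F$ with $2n+2$ branch points. We label it through the covering map. Each vanishing cycle is the preimage of an embedded arc joining two branch points, so it is a kernel curve. It is nonseparating, because an arc to a third branch point lifts to a curve meeting it once. The section therefore gives a relation $T_{v_1}\cdots T_{v_r}=1$ in the marked mapping class group of $\widehat F$, where the $v_i$ are nonseparating kernel curves.

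Choose a disc in $F$ containing all the branch points and the arc belonging to $v_1$. We may assume that the cover is trivial outside this disc. For if we re-route the disc by dragging a third branch point round a loop which avoids the arc, then the monodromy outside the disc changes by the mod $2$ Poincar\'e dual of the loop. The preimage of the disc has genus $n$, two boundary circles and trivial labels, and $v_1$ does not separate it. Thus
\[
\widehat F\cong\bigl(F\#F\#(n-1)H\bigr)\#H,
\]
with $v_1$ isotopic into the last handle.

Both $F$ and $F\#F$ represent $0$ in $H_2(G)$. By Lemma \ref{tubes}(b), for every large $k$ the surface in brackets is isomorphic to $F_{k-1}$, where $n=k-\operatorname{genus}(F)$. So we can identify $\widehat F$ with $F_k$, the last handle with $H_k$, and the marked point with $p$. After conjugating the relation by a point-pushing map, $v_1$ lies in $H_k$.
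\end{proof}

\begin{prop}\label{units}
For all large $k$ the following hold.

{\rm(a)} If a kernel curve $e\subset F_k\setminus\{p\}$ is disjoint from three of the handles $H_i$, then $T_e\in U_k$.

{\rm(b)} The kernel of $\pi_1(F_k)\to G$ is normally generated by finitely many nonseparating curves whose twists lie in $U_k$.
\end{prop}

\begin{proof}
The group $\Gamma_k$ contains $\Mod(H_i)$, and it contains maps permuting the handles. So by Lemma \ref{seed} the twist about any nonseparating curve in any $H_i$ lies in $U_k$. Choose curves $a_i,a_i'\subset H_i$ meeting once. If a kernel curve $d$ meets $a_i'$ exactly once, then $T_d$ is conjugate to $T_{a_i'}$ in $\Gamma_k$, by the braid relation, and so $T_d\in U_k$.

(a) Two of the three handles, say $H_i$ and $H_j$, lie in the same component of $F_k\setminus e$. Join $a_i$ and $a_j$ to the same side of $e$ by disjoint arcs avoiding $p$, $a_i'$ and $a_j'$. Thickening gives a four-holed sphere with trivial labels, bounded by $e$, $a_i$, $a_j$ and a fourth curve $d$. The curves $a_i'$ and $a_j'$ meet it in disjoint arcs, running from $a_i$ and $a_j$ to $d$. We can therefore write the lantern relation as
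\[
T_eT_{a_i}T_{a_j}T_d=T_{e_1}T_{e_2}T_{e_3},
\]
where each of $d,e_1,e_2,e_3$ meets $a_i'$ or $a_j'$ exactly once. All six twists other than $T_e$ lie in $U_k$, and hence so does $T_e$.

(b) As $S$ is full, the kernel is normally generated by the $a_i$, the $a_i'$, and finitely many kernel curves $e\subset S$. Each such $e$ lies in the normal closure of the curves $a_i,a_j,d$ above.
\end{proof}

\section{Which mapping classes are products of kernel twists?}

In this section twists of both signs are allowed. We use the following two theorems, in much the same way as Etnyre and Fuller \cite{EF} combine the first of them with stabilisation of open books.

\smallskip
(1) (Harer \cite{Ha1}; see \cite[Section 2]{EF}.) A compact connected oriented $4$-manifold built from handles of index at most two admits an achiral Lefschetz fibration over the disc, whose fibres have nonempty boundary.

(2) (Giroux and Goodman \cite[Theorem 1]{GG}.) Two open books in a closed oriented $3$-manifold become isotopic after plumbing positive and negative Hopf bands if and only if their plane fields are homologous. In an integral homology sphere this condition always holds.
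\smallskip

We regard $S\#kH$ as containing $S$, with the handles attached in an exterior collar of $\partial S$.

\begin{prop}\label{stable}
Suppose that $\psi\in\Mod(S)$ preserves $q$ and acts trivially on $H_1(S;\Z)$. Then for some $k_0$ the map $\psi^N$ is a product of kernel twists and their inverses in $\Mod(S\#k_0H)$.
\end{prop}

\begin{proof}
\emph{Step 1: a homology sphere.} Let $c_1,\dots,c_n$ be kernel curves forming a basis of $H_1(S)$, and put $\tau=T_{c_1}\cdots T_{c_n}$. For a suitable sign of the intersection form we have $\tau_*v-v=\sum\lambda_ic_i$, where
\[
\lambda_i=\langle v,c_i\rangle+\sum_{j>i}\lambda_j\langle c_j,c_i\rangle .
\]
This system is triangular and the form is unimodular, so $\tau_*-1$ is invertible over $\Z$. Let $M$ be the $3$-manifold given by the open book with page $S$ and monodromy $\tau\psi^N$. Then $H_1(M)=\operatorname{coker}(\tau_*-1)=0$. Since the monodromy preserves $q$, the labelling extends to a map $M\to K$, which is onto on fundamental groups.

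\emph{Step 2: a null-bordism.} Let $\chi\in\Mod(S)$ preserve $q$. The mapping torus of $\chi$ on $F$ maps to $K$, with the circle through $p$ null-homotopic, and so defines a class $[\chi]\in H_3(G)$. Bundles over a pair of pants show that $[\chi\chi']=[\chi]+[\chi']$. The class of a kernel twist is zero, because the map to $K$ extends over the Lefschetz fibration on the disc with that one vanishing cycle. Hence $[\tau\psi^N]=N[\psi]=0$.

The manifold $M$ is obtained from the mapping torus by surgery on the circle through $p$, so it too represents $0$. The oriented bordism group $\Omega_3(K)$ equals $H_3(G)$. Thus $M=\partial W$ for a compact connected oriented $4$-manifold $W$ over which the map to $K$ extends.

Choose a handle decomposition of $W$ with one $0$-handle and no $4$-handles. A collar of $M$ together with the $3$-handles is a boundary connected sum of $M\times I$ with copies of $S^1\times D^3$. Since $\pi_1(M)\to G$ is onto, we can choose these summands so that their cores are null-homotopic in $K$. Replace each of them by $D^2\times S^2$. The map to $K$ still extends, and now $W$ has no $3$-handles.

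\emph{Step 3: comparing open books.} By (1), the manifold $W$ has an achiral Lefschetz fibration, which induces a second open book on $M$. Label all pages through the map $M\to K$. The vanishing cycles are null-homotopic in $W$. So the monodromy of the second open book is a product of kernel twists and their inverses.

By (2), the two open books have a common stabilisation. Its page $S'$ is obtained from $S$ by attaching bands. Each plumbing multiplies the monodromy by a twist, of one sign or the other, about the core of the Hopf band. This core bounds a disc in $M$, so it is a kernel curve. Comparing the two expressions for the monodromy of the stabilisation, we find that $\psi^N$ is a product of kernel twists and their inverses in $\Mod(S')$.

\emph{Step 4: replacing the bands by trivial handles.} After sliding, we may assume that all the bands are attached directly to $\partial S$. Let $R$ be $S$ with an exterior collar. For each band attach a tube to the collar, with its feet next to the ends of the band, and call the result $S^+$. Leading each band over its tube embeds $S'$ in $S^+$. Give $S^+$ the labelling $q^+$ which extends those of $R$ and $S'$. Then $\psi^N$ is a product of $q^+$-kernel twists and their inverses.

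Let $q^0$ be the labelling of $S^+$ which agrees with $q$ on $S$ and is trivial on $S^+\setminus S$; recall that $\partial S$ is a kernel curve. Then $(S^+,q^0)$ is $S\#k_0H$, where $k_0$ is the number of tubes. As in Lemma \ref{tubes}(a), there is a braid $\sigma$ of the feet in $R$ with $q^+=q^0\circ\sigma_*$. So $\sigma\psi^N\sigma^{-1}$ is a product of $q^0$-kernel twists and their inverses.

Now $\psi^N\sigma\psi^{-N}$ is a braid whose tracks are the images under $\psi^N$ of those of $\sigma$. Since $\psi$ preserves $q$ and fixes the collar, the braid $\sigma\psi^N\sigma^{-1}\psi^{-N}$ has all its tracks in $\ker q$. By Lemma \ref{push} it is a product of $q^0$-kernel twists and their inverses. The same therefore holds for $\psi^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{engine}]
Let $P\in\Mod(S)$ be a braid of the disc $D$ which induces $\iota_x$ on $\pi_1(F,p)$. Then $\psi=P\phi$ preserves $q$ and acts trivially on $H_1(S)$. For $k\geqslant k_0+3$ we can embed $S\#k_0H$ in $F_k$, as the union of $S$, a collar and the first $k_0$ handles, missing $p$ and the remaining handles. So $\psi^N\in U_k$ for large $k$, by Propositions \ref{stable} and \ref{units}(a).

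It remains to show that $P$ and $\iota_x$ have the same image in $\Gamma_k/U_k$. They differ on $F_k$ because $P$ carries the handles along with $p$. Let $E_0$ be a small disc about $p$. Braids of $E_0,\dots,E_k$ in $F$ extend by the identity to elements of $\Gamma_k$. By Lemma \ref{push} and Proposition \ref{units}(a), those with all tracks in $\ker q$ lie in $U_k$. The image of a braid in $\Gamma_k/U_k$ thus depends only on the labels of its tracks, and we obtain a homomorphism
\[
G^{k+1}\longrightarrow\Gamma_k/U_k .
\]
Let $A_i$ be the image of the factor belonging to $E_i$.

Suppose that $i,j\geqslant1$ are distinct. The half twist interchanging $E_i$ and $E_j$ induces a map of $F_k$ which conjugates $A_i$ to $A_j$. This map is supported in a trivially labelled subsurface of genus two, disjoint from the other handles. It is a product of twists and inverse twists in that subsurface, so for large $k$ it lies in $U_k$. Hence $A_i=A_j$. But $A_i$ commutes with $A_j$, so it is an abelian quotient of $G$, and is trivial.

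The image of a braid in $\Gamma_k/U_k$ therefore depends only on the track of $E_0$. In particular $P$ and $\iota_x$ have the same image, and $(\iota_x\phi)^N\in U_k$.
\end{proof}

\section{Constructing the fibrations}

We return to the group $G=\Mod(\Sigma)$ and the notation of section 2. By Lemma \ref{facts}(a), Theorem \ref{engine} applies to it. We first build a labelled surface on which one Dehn twist acts like $t$.

Since $Z$ is perfect, there is a surface $Y_1$ with two boundary circles, labelled in $Z$, such that one circle $c_1$ has label $u$ and the other has trivial label. Similarly there is a surface $Y_2$ with one boundary circle $c_2$ labelled $u^{-1}$ and one labelled trivially. We may prescribe the orientations of $c_1$ and $c_2$ at will. Glue the trivially labelled circles to form a curve $c'$ in a $Z$-labelled surface $Y$, and attach tubes to $Y_1$ so that $\pi_1(Y)\to Z$ is onto.

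Now glue $c_1$ to $c_2$, to form a curve $c$ in a closed surface $F$. Take the base point $p$ in $Y_1$, and regard $c_1$ and $c_2$ as based loops by means of embedded arcs. Then
\[
\pi_1(F)=\langle\,\pi_1(Y),\beta\mid\beta c_1\beta^{-1}=c_2\,\rangle .
\]
We choose the orientations so that this presentation holds and so that $T_c$, which fixes $\pi_1(Y)$, sends $\beta$ to $\beta c_1$. As $bub^{-1}=u^{-1}$, we may set $q(\beta)=b$. By Lemma \ref{facts}(b), $q$ is onto $G$. The element $t$ centralises $Z$, and $tbt^{-1}=bt't^{-1}=bu$. Hence
\begin{equation}\label{conj}
q(T_c(y))=t\,q(y)\,t^{-1}\qquad\hbox{for all }y\in\pi_1(F).
\end{equation}

By Lemma \ref{facts}(a), a connected sum of $Y_1$ with a closed $Z$-labelled surface makes $q_*[F]=0$. By Lemma \ref{full}, adding trivial handles to $Y_1$ then makes $S=F\setminus\operatorname{int}D$ full, where $D$ is a small disc about $p$. Neither operation affects \eqref{conj}, which holds on every $F_k$ as well. The curves $c$ and $c'$ are nonseparating and homologous, and $c'$ is a kernel curve.

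From now on $\pi=\pi_1(F_k,p)$. Define the \emph{weight} of a lift $\iota_yT_c\in\Mod(F_k,p)$ to be $q(y)t$. By \eqref{conj}, this lift acts on labels as conjugation by its weight, and conjugating the lift by $\iota_{y'}$ conjugates the weight by $q(y')$.

The twist $T_c$ has weight $t$. The element $\iota_{c_1}T_c=\iota_\beta^{-1}T_c\iota_\beta$ is the twist about the curve parallel to $c$ on the other side of $p$. So $\iota_{c_1}^2T_c$ is a nodal lift, and its weight is $u^2t=t'^2t^{-1}$. Thus every conjugate of $t$ is the weight of a twist lift, and every conjugate of $t'^2t^{-1}$ is the weight of a nodal lift. In both cases we can take $y\in\pi_1(S)$.

\begin{lemma}\label{words}
For all large $k$ there are words $\mathbf w_+$ and $\mathbf w_-$, each with product $1$ in $\Mod(F_k,p)$, with the following properties.

{\rm(a)} Every letter is a lift of $T_c$, or a right-handed twist about a nonseparating kernel curve.

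{\rm(b)} The lifts of $T_c$ in $\mathbf w_+$ are twist lifts, and the product of their weights is $z^N$. Those in $\mathbf w_-$ are twist or nodal lifts, and the product of their weights is $z^{-N}$.

{\rm(c)} The curves of the twists in $\mathbf w_+$ normally generate $\pi$.
\end{lemma}

\begin{proof}
By Lemma \ref{facts}(c), we can choose lifts $\iota_{y_1}T_c,\dots,\iota_{y_\ell}T_c$ of the required kinds, with $y_i\in\pi_1(S)$, whose weights have product $z$, respectively $z^{-1}$. The product of these lifts is $\iota_xT_c^\ell$ for some $x\in\pi_1(S)$. It preserves $q$, because $z$ is central.

Apply Theorem \ref{engine} with $\phi=T_c^\ell T_{c'}^{-\ell}$, which acts trivially on homology. Since $T_{c'}\in U_k$, we obtain $(\iota_xT_c^\ell)^N\in U_k$ for large $k$. Repeat the $\ell$ lifts $N$ times, and append an expression for the inverse of their product in right-handed twists about nonseparating kernel curves. This gives (a) and (b).

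For each curve $e$ supplied by Proposition \ref{units}(b), append to $\mathbf w_+$ the letter $T_e$ followed by such an expression for $T_e^{-1}$. The normal closure of the curves of $\mathbf w_+$ then contains $\ker q$ and $c$. The label $u$ of $c$ normally generates $G$, which proves (c).
\end{proof}

To handle finite quotients we use a theorem of Nikolov and Segal \cite{NS}. There is a function $\nu$ with the following property: if $H$ is a normal subgroup of a finite group $Q=\langle g_1,\dots,g_s\rangle$, then every element of $[H,Q]$ is a product of $\nu(s)$ commutators $[h,g_i^{\pm1}]$ with $h\in H$. Here $[h,g]=h^{-1}g^{-1}hg$.

Write $\mathbf w_+=\theta_1\cdots\theta_n$. Let $V\subset\pi$ be the set of all products obtained by replacing each letter by a $\pi$-conjugate. It contains $1$, and is invariant under conjugation by $\pi$.

\begin{lemma}\label{finite}
There is an $r$ such that $V^r$ and $\pi$ have the same image in every finite quotient of $\Mod(F_k,p)$.
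\end{lemma}

\begin{proof}
Put $\theta_j'=(\theta_1\cdots\theta_{j-1})\theta_j(\theta_1\cdots\theta_{j-1})^{-1}$. Conjugating only the $j$th letter shows that $V$ contains $[h,\theta_j'^{-1}]$ for all $h\in\pi$. For any mapping class $g$, the commutator $[h,g]$ is conjugate in $\pi$ to $[g^{-1}h^{-1}g,\,g^{-1}]$. It follows that $V$ contains $[h,g^{\pm1}]$ whenever $h\in\pi$ and $g$ is a $\pi$-conjugate of some $\theta_j'$.

Let $\Lambda$ be the finitely generated group $\langle\pi,\theta_1,\dots,\theta_n\rangle$. If $h$ crosses the curve of $\theta_j$ once, then $[h,\theta_j]$ is conjugate to that curve. So $[\pi,\Lambda]=\pi$, by Lemma \ref{words}(c).

The $\theta_j'$ generate the same group as the $\theta_j$. Their $\pi$-conjugates therefore generate a normal subgroup of $\Lambda$ which contains all the $\theta_j$. This subgroup contains the commutators $[h,\theta_j]$, hence also $\pi$, and so equals $\Lambda$. Choose finitely many of these conjugates, $g_1,\dots,g_s$, which generate $\Lambda$. The theorem of Nikolov and Segal, applied to the finite images of $\Lambda$ and $\pi$, shows that $r=\nu(s)$ will do.
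\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every large genus is the genus of some $F_k$ to which Lemma \ref{words} applies. Take $r$ from Lemma \ref{finite}, and consider the word
\[
\mathbf w=(\mathbf w_+)^{r}\,(\mathbf w_-)^{r+m}.
\]
Write its letters as $\iota_{y_i}T_{v_i}$, where either $v_i=c$, or $v_i$ is a kernel curve and $y_i=1$. In $\Mod(F_k)$ it becomes a relation $\prod T_{v_i}=1$ among right-handed twists. Let $f\colon X\to S^2$ be the corresponding Lefschetz fibration.

(a) All the $v_i$ are nonseparating. The fundamental group of the complement of a regular fibre is the quotient of $\pi$ by the vanishing cycles, which is trivial by Lemma \ref{words}(c). It surjects onto $\pi_1(X)$.

(b) The letters of $\mathbf w$ are twist or nodal lifts, and their product is $1$. So Lemma \ref{local}(b) applies.

(c) Choose arbitrary twist lifts for the letters of $(\mathbf w_-)^{r+m}$. Their product is an element $y\in\pi$. By Lemma \ref{finite}, we can choose twist lifts for the letters of $(\mathbf w_+)^r$ whose product has the same image under $\rho$ as $y^{-1}$.

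(d) Define $\Phi\colon\pi_1(X_0)\to G$ by
\[
\Phi|_\pi=q,\qquad
\Phi(\delta_i)=\begin{cases}t&\hbox{if }v_i=c,\\ 1&\hbox{if $v_i$ is a kernel curve.}\end{cases}
\]
This is a homomorphism, by \eqref{conj} and because kernel twists preserve $q$. By \eqref{lift} we have $\mu^{-1}=\prod y_i\delta_i$. So $\Phi(\mu)^{-1}$ is the product of the weights in $\mathbf w$, and $\Phi(\mu)=z^{Nm}$.

Let $s$ be a continuous section. Suitably based small loops round the critical values and $\infty$ have product $1$ in the fundamental group of the punctured sphere. Apply $\Phi\circ s_*$ to this relation. By Lemma \ref{local}(a), and since $z$ is central, we obtain
\[
z^{-Nm}=\prod g_i .
\]
Here $g_i=1$ if $v_i$ is a kernel curve. If $v_i=c$, then $g_i$ is conjugate to $t$ when $s$ misses the $i$th critical point, and has the form $t_1^{\,j}t_2^{1-j}$, with $t_1$ and $t_2$ conjugate to $t$, when $s$ passes through it. By Corollary \ref{forbidden}, $s$ passes through more than $Nm\geqslant m$ critical points.
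\end{proof}

\begin{remarks}
(1) The proof gives no explicit value of $g_0$, since we do not bound the number of plumbings in Proposition \ref{stable}.

(2) The monodromy group of each of our fibrations preserves $\ker q$, and so is a proper subgroup of the mapping class group. We do not know whether a fibration with surjective monodromy must have a smooth section.
\end{remarks}

\end{document}
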